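\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\k{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hopf algebras of dimension $pq$]{A short proof that Hopf algebras of dimension $pq$ are trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ and $q$ be distinct primes. Zhen, Liu and Yu showed that a Hopf algebra of dimension $pq$ over an algebraically closed field of characteristic zero must be semisimple. We give a shorter proof, based on evaluating one trace at the regular character. It does not depend on which prime is larger, includes the prime $2$, and uses no earlier result on Hopf algebras of a particular dimension.
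\end{abstract}

\maketitle

\section{Introduction}

The classification of Hopf algebras by dimension, over an algebraically closed field $\k$ of characteristic zero, starts with the dimensions that have few prime factors. In prime dimension there are only group algebras~\cite{Zhu94}. In dimension $p^2$ there are only group algebras and Taft algebras~\cite{AS98,Mas96,Ng02}. Other dimensions are surveyed in~\cite{BG13}.

The next case is dimension $pq$, for primes $p<q$. Etingof and Gelaki~\cite{EG98} showed that the semisimple Hopf algebras of this dimension are trivial, that is, group algebras or duals of group algebras. Ruling out nonsemisimple ones took much longer. Ng did so for $p=2$~\cite{Ng05}. For odd $p$, Etingof and Gelaki~\cite{EG04} covered the range $q\leq 2p+1$, and Ng~\cite{Ng08} the range $q\leq 4p+11$.

Zhen, Liu and Yu~\cite{ZLY} recently settled all remaining cases. They quote~\cite{Ng05} for $p=2$. For odd $p$ they start from structural results in~\cite{Ng08}: up to duality, a counterexample has exactly $p$ one-dimensional modules, and it has a simple module $V$ with $\dim V>1$ whose projective cover has dimension at least $2\dim V$. They then select an orbit of simple modules by a minimality condition and prove two incompatible bounds on $q$. One of the bounds comes from a trace congruence, obtained with Newton's identities. Etingof and Nikshych~\cite{EN} have since extended the theorem to finite tensor categories. Their proof takes place in the Drinfeld center of a pivotalization and relies on the theory of its simple projective objects from~\cite{EGNO26,GR20}.

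The purpose of this note is to give a simpler proof for Hopf algebras (Theorem~\ref{thm:main}). The new step is to evaluate the trace at the regular character, which takes all orbits into account at once. This gives an identity
\[
   a_1\delta(b_1)+\cdots+a_r\delta(b_r)=rpq,
   \qquad\text{where } a_i\geq p \text{ and } \delta(b_i)\geq q.
\]
So every $a_i$ equals $p$, and this forces every simple module of dimension greater than one to be projective. The minimal orbit, the two bounds on $q$ and the estimate for projective covers are no longer needed. The argument also works whether $p<q$ or $p>q$, and for the prime $2$. We therefore need neither the exclusion of group-like elements of the larger prime order nor the theorem in dimension $2q$. The only substantial results used to prove semisimplicity are the classical ones in Theorem~\ref{thm:classical}.

Several ingredients are borrowed, and we reprove them in full. From~\cite{ZLY} we take Lemma~\ref{lem:trace}, the two-sided averaging of the Grothendieck ring, and the idea behind Lemma~\ref{lem:delta} of combining a trace congruence with positivity. We prove the congruence by raising eigenvalues to a suitable power, a standard device that also appears in~\cite[Section~4]{EN}. Lemma~\ref{lem:grouplike} and its proof are due to Ng~\cite{Ng05}, and Lemma~\ref{lem:taft} is a form of~\cite[Proposition~1.8]{AN01}. The divisibility used in Lemma~\ref{lem:a} is known from~\cite[Proposition~2.5]{EG04} and~\cite[Lemma~1.4]{Ng08}. In prime dimension, Guo, Li and Lu~\cite{GLL} also reach semisimplicity by forcing equality in~\eqref{eq:multiplicity} below, using a different method.

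Section~\ref{sec:preliminaries} sets up the tools, proves the identity and explains how it will be used. Section~\ref{sec:proof} establishes the two inequalities and deduces the theorem.

\section{Preliminaries}\label{sec:preliminaries}

We work over an algebraically closed field $\k$ of characteristic zero, and modules are finite-dimensional left modules. Let $H$ be a finite-dimensional Hopf algebra with antipode $S$ and counit $\varepsilon$, so that $\varepsilon$ is the identity of $H^*$. We write $G(H)$ for the group of group-like elements, $\k_\beta$ for the one-dimensional $H$-module given by $\beta\in G(H^*)$, and $L_f$ for left multiplication by $f$. A general reference is~\cite{Mon93}. The following results are classical.

\begin{theorem}\label{thm:classical}
Let $\lambda\in H^*$ be a nonzero right integral.
\begin{enumerate}[\upshape(i)]
\item \textup{(Nichols--Zoeller~\cite{NZ89})} If $K\subseteq H$ is a Hopf subalgebra and $C\subseteq H$ is a subcoalgebra with $KC\subseteq C$, then $C$ is a free left $K$-module. In particular, $\dim K$ divides $\dim H$.
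\item \textup{(Larson--Radford~\cite{LR88})} If $\Tr(S^2)\neq0$, then $H$ is semisimple. Moreover, $H$ is semisimple if and only if $H^*$ is.
\item \textup{(Larson--Sweedler~\cite{LS69})} The bilinear form $(x,y)\mapsto\lambda(xy)$ on $H$ is nondegenerate. Thus $H$ is a Frobenius algebra, and injective $H$-modules are projective.
\item \textup{(Radford~\cite{Rad76,Rad94})} If $G(H)$ and $G(H^*)$ are trivial, then $S^4=\id$ and $\lambda(xy)=\lambda(S^2(y)x)$ for all $x,y\in H$.
\end{enumerate}
\end{theorem}

\subsection{Grothendieck ring and regular character}

Let $\chi_V\in H^*$ be the character of an $H$-module $V$, and let $\Irr(H)$ be the set of characters of simple modules. This set is linearly independent, and $\chi_{U\otimes V}=\chi_U\chi_V$. Hence the $\Z$-span $A$ of $\Irr(H)$ is a subring of $H^*$, the Grothendieck ring of $H$. For $f\in H^*$ put $\deg f=f(1)$. The map $\deg\colon H^*\to\k$ is an algebra homomorphism, and $\deg\chi_V=\dim V$.

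Write the character of the regular module as
\[
   \rho=\sum_{\chi\in\Irr(H)}m(\chi)\,\chi .
\]
If $V$ is simple with injective hull $I(V)$, then its composition multiplicity in $H$ is $m(\chi_V)=\dim\operatorname{Hom}_H(H,I(V))=\dim I(V)$. Therefore
\begin{equation}\label{eq:multiplicity}
   m(\chi_V)\geq\deg\chi_V,\quad\text{with equality if and only if $V$ is injective.}
\end{equation}
For any module $V$, both $V\otimes H$ and $H\otimes V$ are free of rank $\dim V$. Hence
\begin{equation}\label{eq:regular}
   u\rho=\rho u=(\deg u)\rho\qquad(u\in A).
\end{equation}

\begin{lemma}\label{lem:trace}
If $n=\dim H$ and $u\in A$, then $\Tr_{H^*}(L_u)\in n\Z$.
\end{lemma}

\begin{proof}
Let $z\in H^{**}=H$ be the regular character of $H^*$, so that $\Tr_{H^*}(L_u)=u(z)$. Equation~\eqref{eq:regular} for $H^*$ gives $z^2=nz$. On any $H$-module $V$ the eigenvalues of $z$ thus lie in $\{0,n\}$, and so $\chi_V(z)\in n\Z$.
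\end{proof}

\subsection{Properties of one-dimensional modules}

The first lemma supplies a nontrivial one-dimensional module for $H$ or $H^*$. The second controls extensions between such modules.

\begin{lemma}\label{lem:grouplike}
If $4\nmid\dim H$ and both $G(H)$ and $G(H^*)$ are trivial, then $H$ is semisimple.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:classical}(iv), $H=H_+\oplus H_-$, where $S^2$ acts on $H_\pm$ by $\pm1$, and $\lambda(xy)=-\lambda(yx)$ whenever $y\in H_-$. Taking $x=1$ gives $\lambda(H_-)=0$, and hence $\lambda(H_-H_+)=0$. So the form $\lambda(xy)$ restricts to a nondegenerate skew-symmetric form on $H_-$, and $\dim H_-$ is even. Then $\Tr(S^2)=\dim H-2\dim H_-$ is nonzero modulo $4$, and Theorem~\ref{thm:classical}(ii) applies.
\end{proof}

For a primitive $p$th root of unity $\omega$, the Taft algebra $T_\omega$~\cite{Taf71} is the Hopf algebra of dimension $p^2$ with generators $g,y$, relations $g^p=1$, $y^p=0$, $gy=\omega yg$, and coproduct $\Delta(g)=g\otimes g$, $\Delta(y)=g\otimes y+y\otimes1$.

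\begin{lemma}\label{lem:taft}
Let $G\leq G(H^*)$ have prime order $p$, and let $\beta,\gamma\in G$. If there is a nonsplit exact sequence $0\to\k_\beta\to V\to\k_\gamma\to0$, then $H^*$ contains a Taft algebra of dimension $p^2$ as a Hopf subalgebra. In particular, $p^2\mid\dim H$.
\end{lemma}

\begin{proof}
After tensoring with $\k_{\gamma^{-1}}$ we may assume that $\gamma=\varepsilon$. The extensions in question are the representations
\[
   V_x\colon\ h\longmapsto\begin{pmatrix}\beta(h)&x(h)\\0&\varepsilon(h)\end{pmatrix},
   \qquad x\in P=\{f\in H^*\mid\Delta(f)=\beta\otimes f+f\otimes\varepsilon\},
\]
and $V_x$ splits if and only if $x\in\k(\varepsilon-\beta)$. Conjugation by $\beta$ acts diagonalizably on $P$. We can therefore choose a nonsplit $V_x$ with $\beta x=\omega x\beta$ and $\omega^p=1$. The subalgebra $K$ generated by $\beta$ and $x$ is a Hopf subalgebra of $H^*$, and $H$ acts on $V_x$ through its quotient $K^*$.

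If $K$ were commutative, its antipode would have square $\id$. Then $K^*$ would be semisimple by Theorem~\ref{thm:classical}(ii), and $V_x$ would split. Hence $\omega\neq1$, the order of $\beta$ is $p$, and $\dim K>p$. By the quantum binomial formula, $x^p$ is primitive. So $x^p=0$, since the powers of a nonzero primitive element are linearly independent in characteristic zero. Thus $K$ is a Hopf quotient of $T_\omega$. Theorem~\ref{thm:classical}(i), applied to $K^*\subseteq T_\omega^*$, shows that $\dim K$ divides $p^2$. Hence $K\cong T_\omega$.
\end{proof}

\subsection{Orbit sums and a trace identity}\label{subsec:identity}

From here to the end of Section~\ref{subsec:delta}, we assume that $\dim H=pq$, where $p$ and $q$ are \emph{arbitrary} primes, and that $G\leq G(H^*)$ is a subgroup of order $p$. Consider the idempotent
\[
   e=\frac1p\sum_{\beta\in G}\beta\in H^*.
\]

The group $G$ permutes $\Irr(H)$ by left multiplication and by right multiplication. For $\chi\in\Irr(H)$, the element $e\chi$ is the average of the left orbit $G\chi$. The distinct elements $e\chi$, one for each left orbit, are therefore linearly independent over $\k$ and form a $\Z$-basis of $eA$. Right multiplication by $G$ permutes this basis and fixes $e$. Let
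\[
   b_0=e,\ b_1,\ \ldots,\ b_r
\]
be the sums of the orbits of this permutation action. They have positive integer degrees and form a $\Z$-basis of
\[
   B=\{b\in eA\mid b\beta=b\text{ for all }\beta\in G\}.
\]
If $\chi\in\Irr(H)\setminus G$, then $e\chi\neq e$, so $e\chi$ is a summand of some $b_i$ with $i\geq1$.

Every $b\in B$ satisfies $eb=b=be$. Write $b_i=eu_i$, where $u_i$ is the character of a module. Then $b_ib_j=b_iu_j=eu_iu_j$ is a nonnegative integer combination of the $e\chi$, and it is fixed by $G$ on the right. Thus $B$ is a ring with identity $e$, and
\begin{equation}\label{eq:structure}
   b_ib_j=\sum_{l=0}^r n_{ij}^l\,b_l\qquad\text{with integers } n_{ij}^l\geq0 .
\end{equation}
Define an additive map $\delta\colon B\to\Z$ by
\[
   \delta(b)=(r+1)\deg b-\Tr_B(L_b).
\]
By~\eqref{eq:regular} we have $\rho=e\rho\in B$, so there are integers $a_i$ with
\[
   \rho=a_0b_0+\cdots+a_rb_r .
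\]

\begin{lemma}\label{lem:identity}
We have
\begin{equation}\label{eq:identity}
   \sum_{i=1}^r a_i\,\delta(b_i)=rpq .
\end{equation}
\end{lemma}

\begin{proof}
Since $\delta(b_0)=0$, the left-hand side is $\delta(\rho)$. By~\eqref{eq:regular}, $L_\rho$ acts on $B$ as the rank one map $b\mapsto(\deg b)\rho$, whose trace is $\deg\rho=pq$. Hence $\delta(\rho)=(r+1)pq-pq$.
\end{proof}

\subsection{Idea of the proof}

The example to keep in mind is the group algebra of a nonabelian group $C_q\rtimes C_p$. Here $r=(q-1)/p$, and $b_1,\ldots,b_r$ are the irreducible characters of degree $p$. For $i\geq1$ one finds $a_i=p$ and $\Tr_B(L_{b_i})=p-1$, so that $\delta(b_i)=q$. Each term of~\eqref{eq:identity} is thus $p\cdot q$.

We will show that these values are lower bounds for every $H$. The identity~\eqref{eq:identity} then leaves no room for any $a_i$ to exceed $p$. By~\eqref{eq:multiplicity}, a noninjective simple module with character outside $G$ would create such an excess.

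\section{Proof of the main theorem}\label{sec:proof}

The next two lemmas use the assumptions and notation of Section~\ref{subsec:identity}.

\subsection{\texorpdfstring{{\boldmath$a_i\geq p$}}{The first inequality}}

This bound comes from the freeness theorem.

\begin{lemma}\label{lem:a}
Let $V$ be a simple module with character $\chi$, and suppose that $e\chi$ is a summand of $b_i$. Then $a_i\geq p$. If $a_i=p$, then $V$ is injective.
\end{lemma}

\begin{proof}
Comparing the coefficients of $e\chi$ in $\sum_j a_jb_j=e\rho=\sum_\psi m(\psi)\,e\psi$ gives
\[
   a_i=\sum_{\psi\in G\chi}m(\psi)\geq|G\chi|\deg\chi .
\]
By~\eqref{eq:multiplicity}, equality here implies that $V$ is injective. It remains to check that $|G\chi|\deg\chi\geq p$.

This is clear if $|G\chi|=p$. Otherwise $|G\chi|=1$, so $\k_\beta\otimes V\cong V$ for all $\beta\in G$. The matrix coefficients of $V$ then span a subcoalgebra $C\subseteq H^*$ of dimension $(\deg\chi)^2$ with $\beta C=C$ for all $\beta\in G$. By Theorem~\ref{thm:classical}(i), $p$ divides $(\deg\chi)^2$, and hence $p$ divides $\deg\chi$.
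\end{proof}

\subsection{\texorpdfstring{{\boldmath$\delta(b_i)\geq q$}}{The second inequality}}\label{subsec:delta}

This bound comes from the action of $B$ on $eH^*$.

\begin{lemma}\label{lem:delta}
For $1\leq i\leq r$, the integer $\delta(b_i)$ is a positive multiple of $q$.
\end{lemma}

\begin{proof}
Taking degrees in~\eqref{eq:structure} shows that $n_{ij}^j\leq\deg b_i$ for all $j$. Also $n_{i0}^0=0$, because $b_ib_0=b_i$. Therefore
\[
   \delta(b_i)=\sum_{j=0}^r\bigl(\deg b_i-n_{ij}^j\bigr)>0 .
\]

To prove divisibility, let $E=eH^*$. Since $H^*$ is a free $\k G$-module of rank $q$, we have $\dim E=q$. For $b\in B$, the operator $L_b$ maps $H^*$ into $E$, and $pb\in A$. Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:traceE}
   \Tr_E(L_b)=\tfrac1p\Tr_{H^*}(L_{pb})\in q\Z\qquad(b\in B).
\end{equation}

Put $c=(\deg b_i)e-b_i\in B$, and let $\mu_1,\ldots,\mu_q$ be the eigenvalues of $L_c$ on $E$, listed with multiplicity. They are algebraic integers, because the ring $B$ is a finitely generated $\Z$-module and $e$ acts on $E$ as the identity. At least one of them is zero: since $\deg c=0$ and $\deg e=1$, the image $cE$ does not contain $e$.

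The ring $R=\Z[\mu_1,\ldots,\mu_q]$ is free of finite rank over $\Z$, so $R/qR$ is a nonzero finite ring. Choose a homomorphism $\varphi$ from $R$ onto a finite field $F$ of characteristic $q$, and put $t=|F|-1$. Then $\varphi(\mu_j)^t=1$ whenever $\varphi(\mu_j)\neq0$. Applying~\eqref{eq:traceE} to $c^t$, we obtain
\[
   0=\varphi\bigl(\mu_1^t+\cdots+\mu_q^t\bigr)=\#\{j\mid\varphi(\mu_j)\neq0\}\cdot1_F .
\]
The number on the right is divisible by $q$ and at most $q-1$. Hence $\varphi(\mu_j)=0$ for all $j$.

Finally, $b_0,\ldots,b_r$ is a $\k$-basis of an $L_c$-stable subspace of $E$. So the integer $\delta(b_i)=\Tr_B(L_c)$ is a sum of some of the $\mu_j$. It is therefore killed by $\varphi$, which means that $q$ divides it.
\end{proof}

\subsection{The main theorem}

It remains to put the two bounds into the identity.

\begin{theorem}[Zhen--Liu--Yu; Ng for the prime $2$]\label{thm:main}
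Over an algebraically closed field of characteristic zero, every Hopf algebra whose dimension is a product of two distinct primes is semisimple.
\end{theorem}

\begin{proof}
Let $H$ be such a Hopf algebra. By Lemma~\ref{lem:grouplike} we may assume that $G(H)$ or $G(H^*)$ is nontrivial. Theorem~\ref{thm:classical}(ii) allows us to pass to the dual, so we may assume that $G(H^*)$ has a subgroup $G$ of prime order $p$. By Theorem~\ref{thm:classical}(i), $\dim H=pq$ for a prime $q\neq p$. We are thus in the setting of Section~\ref{subsec:identity}.

By Lemmas~\ref{lem:a} and~\ref{lem:delta}, we have $a_i\geq p$ and $\delta(b_i)\geq q$ for $1\leq i\leq r$. The identity~\eqref{eq:identity} forces $a_i=p$ for all these $i$. By Lemma~\ref{lem:a}, every simple module other than the $\k_\beta$ with $\beta\in G$ is injective, and hence also projective.

Consequently, an extension between two simple modules splits unless both have their characters in $G$. In that case it splits by Lemma~\ref{lem:taft}, since $p^2\nmid pq$. As all extensions between simple modules split, $H$ is semisimple.
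\end{proof}

The classification follows as in~\cite{ZLY}.

\begin{theorem}\label{thm:classification}
Let $p<q$ be primes. Up to isomorphism, the Hopf algebras of dimension $pq$ over $\k$ are $\k C_{pq}$ and, when $p\mid q-1$, two further ones: the group algebra of the nonabelian group $C_q\rtimes C_p$ and its dual.
\end{theorem}

\begin{proof}
By~\cite{EG98}, a semisimple Hopf algebra of dimension $pq$ is isomorphic to $\k\Gamma$ or $(\k\Gamma)^*$ for a group $\Gamma$ of order $pq$. Theorem~\ref{thm:main} shows that there are no others. The group $\Gamma$ is either cyclic, in which case $\k\Gamma$ is self-dual, or the unique nonabelian group of order $pq$, which exists exactly when $p\mid q-1$. The listed Hopf algebras are distinguished by commutativity and cocommutativity.
\end{proof}

\begin{remark}
Distinctness of the primes was used only to ensure that $4\nmid\dim H$ and $p^2\nmid\dim H$. Suppose that $H$ is nonsemisimple of dimension $p^2$, with $p$ an odd prime. The same argument produces a nonsplit extension as in Lemma~\ref{lem:taft} for $H$ or $H^*$, so one of the two is a Taft algebra. Since Taft algebras are self-dual, this recovers Ng's theorem~\cite{Ng02} that $H$ is a Taft algebra.
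\end{remark}

\begin{thebibliography}{99}
\setlength{\itemsep}{0em}
\bibitem{AN01}N. Andruskiewitsch, S. Natale, Counting arguments for Hopf algebras of low dimension, Tsukuba J. Math. 25 (1) (2001) 187--201.
\bibitem{AS98}N. Andruskiewitsch, H.-J. Schneider, Hopf algebras of order $p^2$ and braided Hopf algebras of order $p$, J. Algebra 199 (2) (1998) 430--454.
\bibitem{BG13}M. Beattie, G. A. Garc\'{\i}a, Classifying Hopf algebras of a given dimension, in: Hopf algebras and tensor categories, Contemp. Math., vol. 585, Amer. Math. Soc., Providence, RI, 2013, pp. 125--152.
\bibitem{EG98}P. Etingof, S. Gelaki, Semisimple Hopf algebras of dimension $pq$ are trivial, J. Algebra 210 (2) (1998) 664--669.
\bibitem{EG04}P. Etingof, S. Gelaki, On Hopf algebras of dimension $pq$, J. Algebra 277 (2) (2004) 668--674.
\bibitem{EGNO26}P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, Tensor categories of prime Frobenius--Perron dimension, arXiv:2612.45644, 2026.
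\bibitem{EN}P. Etingof, D. Nikshych, Tensor categories of Frobenius--Perron dimension $pq$, arXiv:2612.48448, 2026.
\bibitem{GR20}A. M. Gainutdinov, I. Runkel, Projective objects and the modified trace in factorisable finite tensor categories, Compos. Math. 156 (2020) 770--821.
\bibitem{GLL}X. Guo, Y. Li, W. Lu, A cyclic trace formula and the classification of Hopf algebras of prime dimension, arXiv:2612.40999, 2026.
\bibitem{LR88}R. G. Larson, D. E. Radford, Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple, J. Algebra 117 (2) (1988) 267--289.
\bibitem{LS69}R. G. Larson, M. E. Sweedler, An associative orthogonal bilinear form for Hopf algebras, Amer. J. Math. 91 (1969) 75--94.
\bibitem{Mas96}A. Masuoka, The $p^n$ theorem for semisimple Hopf algebras, Proc. Amer. Math. Soc. 124 (3) (1996) 735--737.
\bibitem{Mon93}S. Montgomery, Hopf algebras and their actions on rings, CBMS Regional Conference Series in Mathematics, vol. 82, Amer. Math. Soc., Providence, RI, 1993.
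\bibitem{Ng02}S.-H. Ng, Non-semisimple Hopf algebras of dimension $p^2$, J. Algebra 255 (1) (2002) 182--197.
\bibitem{Ng05}S.-H. Ng, Hopf algebras of dimension $2p$, Proc. Amer. Math. Soc. 133 (8) (2005) 2237--2242.
\bibitem{Ng08}S.-H. Ng, Hopf algebras of dimension $pq$, II, J. Algebra 319 (7) (2008) 2772--2788.
\bibitem{NZ89}W. D. Nichols, M. B. Zoeller, A Hopf algebra freeness theorem, Amer. J. Math. 111 (2) (1989) 381--385.
\bibitem{Rad76}D. E. Radford, The order of the antipode of a finite dimensional Hopf algebra is finite, Amer. J. Math. 98 (1976) 333--355.
\bibitem{Rad94}D. E. Radford, The trace function and Hopf algebras, J. Algebra 163 (1994) 583--622.
\bibitem{Taf71}E. J. Taft, The order of the antipode of finite-dimensional Hopf algebra, Proc. Nat. Acad. Sci. U.S.A. 68 (1971) 2631--2633.
\bibitem{ZLY}X. Zhen, G. Liu, J. Yu, Hopf algebras of dimension $pq$ are trivial, arXiv:2611.39864, 2026.
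\bibitem{Zhu94}Y. Zhu, Hopf algebras of prime dimension, Int. Math. Res. Not. 1994 (1) (1994) 53--59.
\end{thebibliography}

\end{document}
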